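\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{construction}[theorem]{Construction}
\numberwithin{equation}{section}
\newcommand{\Bim}{\mathrm{Bim}}
\newcommand{\IH}{\mathrm{IH}}
\newcommand{\oo}{\mathcal{O}}

\begin{document}
\title[Finite groups of bimeromorphic self-maps]{Finite groups of bimeromorphic self-maps of complex manifolds of Kodaira codimension at most three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a compact complex manifold of dimension $n$, not necessarily K\"ahler, with Kodaira dimension at least $n-3$. We show that every finite group of bimeromorphic self-maps of $X$ has a nilpotent subgroup of bounded index. We also show that $\Bim(X)$ is Jordan, except possibly when the fibers of the Iitaka fibration are non-K\"ahler threefolds of one of two special types.
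\end{abstract}
\maketitle

\section{Introduction}
This paper concerns finite subgroups of the group $\Bim(X)$ of bimeromorphic self-maps of a compact complex variety $X$. A group is \emph{Jordan} if its finite subgroups contain abelian subgroups of bounded index. We call it \emph{nilpotently Jordan} if they contain nilpotent subgroups of bounded index. In both cases the subgroups can be chosen normal.

Let us recall what is known. The group $\Bim(X)$ is Jordan for non-uniruled projective varieties \cite{PSh14}, for compact complex surfaces not bimeromorphic to the product of $\mathbb{P}^1$ and an elliptic curve \cite[Theorem 1.7]{PSh21}, and for compact K\"ahler threefolds with Kodaira dimension $\kappa(X)\geq 0$, see \cite{PSh21b} and \cite{Go21}. The homeomorphism group of a compact manifold is nilpotently Jordan \cite{CPS22}. The last result does not apply to $\Bim(X)$, because different finite subgroups act on different models of $X$. In higher dimensions there is the following theorem of K.~Loginov.

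\begin{theorem}[{\cite[Theorem 1.2]{Lo22}}]\label{thm-loginov}
If $X$ is a compact complex variety of dimension $n$ and $\kappa(X)\geq n-2$, then $\Bim(X)$ is Jordan.
\end{theorem}

The case $\kappa(X)=n-3$ is treated in \cite[Corollary 1.5]{Lo22} for K\"ahler varieties. We study it without this assumption.

\begin{theorem}\label{main-thm}
Let $X$ be a compact complex variety of dimension $n$ with $\kappa(X)\geq n-3$.
\begin{enumerate}
\item The group $\Bim(X)$ is nilpotently Jordan.
\item If $\Bim(X)$ is not Jordan, then $\kappa(X)=n-3$ and a very general fiber of the Iitaka fibration of $X$ is an exceptional threefold.
\end{enumerate}
\end{theorem}

Exceptional threefolds are introduced in Definition \ref{def-exceptional}. They are not bimeromorphic to K\"ahler manifolds. The canonical cover of such a threefold either has a Calabi--Yau model with Euler number zero, or has no Calabi--Yau model and carries an elliptic ruled divisor with finite orbit.

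\begin{corollary}\label{cor-threefold}
For every compact complex threefold $X$ with $\kappa(X)\geq0$, the group $\Bim(X)$ is nilpotently Jordan.
\end{corollary}

\begin{corollary}\label{cor-euler}
Suppose that $\kappa(X)=\dim X-3$, and that a very general fiber of the Iitaka fibration is bimeromorphic to a manifold with torsion canonical bundle and non-zero Euler characteristic. Then $\Bim(X)$ is Jordan.
\end{corollary}

For instance, the fibers may be connected sums of $k\geq2$ copies of $S^3\times S^3$, endowed with any complex structure with trivial canonical bundle; see \cite{Fr91} for such structures.

The known proofs for projective and K\"ahler threefolds start from the minimal model program, which is not available for arbitrary complex threefolds. We replace it by the next result, whose terminology is explained in Section \ref{sec-prelim}.

\begin{theorem}\label{thm-reg}
Let $M$ be a smooth compact complex threefold with a holomorphic $3$-form $\Omega\neq0$, and let $\Gamma\subset\Bim(M)$ be the stabilizer of $\Omega$. Assume that $M$ has a Calabi--Yau model, or that $\Gamma$ has no finite orbit on the set of divisors over $M$. Then every finite subgroup of $\Gamma$ acts biholomorphically on some Calabi--Yau model of $M$.
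\end{theorem}

The point is that, when there are no finite orbits, $\Gamma$ itself provides enough projectivity near the zeros of $\Omega$ to run a minimal model program. The resulting models are singular and depend on the subgroup, but they all have the same intersection cohomology. This allows us to follow the strategy of Csik\'os, Pyber and Szab\'o \cite{CPS22}.

We do not obtain the Jordan property in the whole range $\kappa(X)\geq n-3$. Our proof reduces it to the following

\begin{question}
Is $\Bim(F)$ Jordan for every exceptional threefold $F$?
\end{question}

Our topological arguments cannot decide this: arbitrarily large finite Heisenberg groups act freely by diffeomorphisms on $T^2\times S^3$ by \cite[\S2]{CPS22}, and hence on the $6$-manifold $T^3\times S^3$.

\section{Preliminaries}\label{sec-prelim}
Our general references are \cite{Ue75} for bimeromorphic geometry and \cite{KM98} for singularities of pairs. We freely use equivariant resolution of singularities \cite{BM97}, and the fact that a modification of a compact variety is dominated by a projective one \cite{Hi75}. ``Very general'' means outside a countable union of proper closed analytic subsets.

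\subsection{Models and divisors}
Throughout, $M$, $\Omega$ and $\Gamma$ are as in the first sentence of Theorem \ref{thm-reg}. A \emph{model} is a normal compact variety with a bimeromorphic map to $M$. A finite group $G\subset\Gamma$ acts biholomorphically on a smooth model dominating any given model $Y$: resolve the closure of the image of $Y\dashrightarrow\prod_{g\in G}Y$, $y\mapsto(gy)_g$.

A \emph{divisor over $M$} is a prime divisor on a model, taken up to strict transform. Such a divisor $v$ has a center $c_Y(v)$ on each model $Y$. We put $a(v)=1+\operatorname{ord}_v\Omega$. The group $\Gamma$ permutes the divisors over $M$ and preserves $a$. We call $v$ \emph{periodic} if its orbit is finite.

If $Y$ is smooth and $c_Y(v)$ lies in an irreducible subvariety $T$ of codimension at least $2$, then
\begin{equation}\label{eq-discrepancy}
a(v)\geq 2+\operatorname{mult}_T\operatorname{div}\Omega .
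\end{equation}
So the divisors with $a(v)=1$ are exactly the prime divisors of $Y$ on which $\Omega$ does not vanish.

\begin{definition}
A model $V$ is a \emph{Calabi--Yau model} if its prime divisors are exactly the divisors with $a(v)=1$. Its \emph{Euler number} $e(V)$ is the Euler characteristic of its intersection cohomology.
\end{definition}

Equivalently, $V$ is terminal and $\Omega$ trivializes $K_V$. No K\"ahler condition is imposed. By Reid's theorem \cite[Corollary 5.38]{KM98}, such a $V$ has isolated hypersurface singularities. If $V$ is smooth, then $e(V)$ is the usual Euler characteristic. By Lemma \ref{lem-ih} below, $e(V)$ does not depend on the choice of $V$.

\subsection{Canonical covers}
\begin{construction}\label{constr-cover}
Let $F$ be a smooth compact threefold with $\kappa(F)=0$. Take the least $m\geq1$ such that $mK_F$ has a non-zero section $\phi$, and consider the hypersurface $w^m=\phi$ in the total space of $K_F$. It is irreducible: if a component has stabilizer $\mu_d\subset\mu_m$, then $w^d$ defines a section of $dK_F$, so $d=m$. Let $M$ be a resolution of this hypersurface, and let $\Omega$ be the pull-back of the tautological $3$-form. We call $(M,\Omega)$ the \emph{canonical cover} of $F$. The stabilizer of $\phi$ in $\Bim(F)$ embeds into $\Gamma$, cf.\ \cite[14.4]{Ue75}.
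\end{construction}

\begin{definition}\label{def-exceptional}
The threefold $F$ is \emph{exceptional} if it is not bimeromorphic to a K\"ahler manifold, every periodic divisor over $M$ is bimeromorphic to the product of $\mathbb{P}^1$ and an elliptic curve, and one of the following holds:
\begin{itemize}
\item[(a)] $M$ has a Calabi--Yau model $V$, and $e(V)=0$;
\item[(b)] $M$ has no Calabi--Yau model, and there is a periodic divisor over $M$.
\end{itemize}
\end{definition}

\subsection{Group theory}
A finite group has \emph{rank} at most $r$ if all its subgroups are generated by $r$ elements. We write $\Phi(P)$ for the Frattini subgroup of a $p$-group $P$. The following theorem depends on the classification of finite simple groups.

\begin{theorem}[{\cite[Lemma 3.1 and Theorem 1.7]{CPS22}}]\label{thm-cps}
Let $G$ be a finite group.
\begin{enumerate}
\item The rank of $G$ is bounded in terms of the maximal rank of its elementary abelian subgroups.
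\item Suppose that $G$ has rank at most $r$, and let $t>0$. Then either $G$ has a nilpotent subgroup of index bounded in terms of $r$ and $t$, or $G$ has a subgroup $P\rtimes\langle g\rangle$, where $P$ is a special $p$-group, $g$ has order prime to $p$, and $g$ induces an automorphism of $P$ of order at least $t$.
\end{enumerate}
\end{theorem}

All we need to know about a special $p$-group $P$ is that $\Phi(P)$ is elementary abelian.

\section{Regularization}
In this section we prove Theorem \ref{thm-reg}. The first lemma is a geometric variant of Neumann's separation lemma for groups with infinite orbits.

\begin{lemma}\label{lem-move}
Assume that there are no periodic divisors. Let $v_1,\ldots,v_k$ be divisors over $M$, and let $B$ be a proper closed analytic subset of a model $Y_0$. Then there is $g\in\Gamma$ such that $c_{Y_0}(gv_j)\not\subset B$ for all $j$.
\end{lemma}
\begin{proof}
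Let $\mathcal V$ consist of all divisors over $M$ and a symbol $\eta$, with $a(\eta)=0$ and $c_Y(\eta)=Y$ for all $Y$. Give $\mathcal V$ the topology generated by the sets $\{v\mid c_Y(v)\subset T\}$ and their complements, where $T$ is a closed analytic subset of a model $Y$. Then $\Gamma$ acts by homeomorphisms. By \eqref{eq-discrepancy},
\begin{equation}\label{eq-isolated}
\text{each $v\in\mathcal V$ has a neighborhood in which $a(w)>a(v)$ for all $w\neq v$.}
\end{equation}
Indeed, if $v$ is a divisor $D$ on a smooth model $Y$, take $\{w\mid c_Y(w)\subset D\}$. In particular, the sets $\mathcal V_b=\{v\mid a(v)\leq b\}$ are closed.

We claim that $\mathcal V_b$ is compact. Let $\mathfrak U$ be an ultrafilter on it. On each model $Y$ there is a smallest closed analytic subset $T_Y$ containing $c_Y(v)$ for $\mathfrak U$-almost all $v$. It is irreducible, and any modification $Y'\to Y$ maps $T_{Y'}$ onto $T_Y$. Suppose that $Y$ is smooth and $\operatorname{codim}T_Y\geq2$. By \eqref{eq-discrepancy}, the multiplicity of $\Omega$ along $T_Y$ is at most $b-2$. Choose a smooth model $Y'\to Y$ on which the preimage of $T_Y$ is a divisor. Then $T_{Y'}$ lies in a component of this divisor, so by \eqref{eq-discrepancy} the multiplicity of $\Omega$ along $T_{Y'}$ is strictly larger than along $T_Y$. After finitely many such steps we get $\operatorname{codim}T_Y\leq1$, so that $T_Y=c_Y(w)$ for some $w\in\mathcal V$. The same equality then holds on all models, which means that $\mathfrak U$ converges to $w$. This proves the claim.

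Hence the closure $O$ of the orbit of $(v_1,\ldots,v_k)$ in $\mathcal V^k$ is compact. Consider the set of points $(w_j)\in O$ at which $\sum a(w_j)$ is minimal. By \eqref{eq-isolated} it is closed and discrete, hence finite. It is also $\Gamma$-invariant. Since there are no periodic divisors, it consists of the point $(\eta,\ldots,\eta)$. Thus the orbit meets the neighborhood $\{v\mid c_{Y_0}(v)\not\subset B\}^k$ of this point.
\end{proof}

\begin{definition}
A closed analytic subset $B$ of a compact variety is \emph{polarized} if some line bundle defined near $B$ is ample on $B$.
\end{definition}

A subset of dimension at most $1$ is polarized: use small germs of Cartier divisors meeting each component in a point. Preimages of polarized subsets under projective morphisms are polarized. If a polarized subset is invariant under a finite group, then its image in the quotient is polarized, as one sees by taking the norm of the line bundle.

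\begin{lemma}\label{lem-polarize}
Let $Y$ be a smooth compact threefold, $B\subsetneq Y$ a closed analytic subset, and $\pi\colon Y_1\to Y$ a modification such that $\pi^{-1}(B)$ is polarized. Then there is a coherent ideal $\mathcal J$ with zero set contained in $B$ such that the preimage of $B$ in $\mathrm{Bl}_{\mathcal J}Y$ is polarized.
\end{lemma}
\begin{proof}
Let $H$ polarize $\pi^{-1}(B)$. After replacing $H$ by a power, the map $\pi^*\pi_*H\to H$ is surjective over a neighborhood $N$ of $B$. Write $\pi_*H=\mathcal I\otimes L$, where $L=(\pi_*H)^{\vee\vee}$ is a line bundle and the zero set of $\mathcal I\subset\oo_N$ has dimension at most $1$. Over $N$ the map $\pi$ factors through $\mathrm{Bl}_{\mathcal I}N$, and $H$ is the pull-back of the line bundle $H_0=\mathcal I\oo\otimes L$. Therefore $H_0$ is ample on the preimage of $B$.

Let $\Sigma$ be the finite set where $B$ meets those components of the zero set of $\mathcal I$ which are not contained in $B$. For $l\gg0$ we have $\mathcal I_B^l\subset\mathcal I$ at all points of $B\setminus\Sigma$. The ideal $\mathcal J=\mathcal I+\mathcal I_B^l$ is trivial outside $B$, so it extends to $Y$. It coincides with $\mathcal I$ near $B\setminus\Sigma$. Consider the line bundle $H'=\mathcal J\oo\otimes L$ on $\mathrm{Bl}_{\mathcal J}N$.

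Let $S$ be an irreducible subvariety of positive dimension in the preimage of $B$. If $S$ maps to a point, then $H'|_S$ is ample. Otherwise, the two blow-ups coincide near a general point of $S$. On the strict transform of $S$ in $\mathrm{Bl}_{\mathcal I\mathcal J}N$, the pull-back of $H_0$ is big, and the inclusion $\mathcal I\subset\mathcal J$ gives a non-zero map from it to the pull-back of $H'$. So $H'|_S$ is big in all cases. By the Nakai--Moishezon--Grauert criterion, $H'$ is ample on the preimage of $B$.
\end{proof}

The next lemma is a version of a contraction theorem of Das and Hacon \cite{DH23}. We include the proof to show that no K\"ahler assumption enters.

\begin{lemma}\label{lem-contract}
Let $(W,S+\Delta)$ be a compact plt threefold pair, where $S$ is a projective $\mathbb Q$-Cartier prime divisor. Let $L$ be a line bundle near $S$ such that $L|_S$ is semiample, and let $\pi\colon S\to T$ be the contraction it defines. Assume that $-S|_S$ and $-(K_W+S+\Delta)|_S$ are $\pi$-ample. Then there is a projective modification $W\to Z$ onto a normal variety which is an isomorphism outside $S$ and has the same fibers as $\pi$ on $S$.
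\end{lemma}
\begin{proof}
Write $(K_W+S+\Delta)|_S=K_S+\Delta_S$, so that $(S,\Delta_S)$ is klt. The sheaves $\oo_W(-kS)$ are Cohen--Macaulay \cite[Corollary 5.25]{KM98}. Hence, for $k\geq0$,
\[
\mathcal Q_k=\oo_W(-kS)/\oo_W(-(k+1)S)
\]
is a divisorial sheaf $\oo_S(A_k)$. At a general point of a curve on $S$, the threefold $W$ has a transversal cyclic quotient singularity of some index $r\geq1$, and the coefficient of $\Delta_S$ is at least $1-1/r$. Computing with invariant monomials, we get $A_k\sim_{\mathbb Q}-kS|_S-\Theta_k$, where the coefficient of $\Theta_k$ is one of $0,1/r,\ldots,(r-1)/r$. Thus $0\leq\Theta_k\leq\Delta_S$, and $A_k-(K_S+\Delta_S-\Theta_k)$ is $\pi$-ample. Kawamata--Viehweg vanishing gives $R^1\pi_*\mathcal Q_k=0$.

Choose $m$ such that $A=mS$ is Cartier. For large and divisible $l$ we have $\mathrm H^1(S,\mathcal Q_k\otimes L^l)=0$ for all $k<m$. So the sections of $L^l|_S$ extend to $A$, and define a morphism $f$ from $A$ to a projective space which extends $\pi$. The sheaf $\oo_A(-A)$ is $f$-ample. Also, $R^1f_*\oo_A(-jA)=0$ for $j>0$, since $\oo_A(-jA)$ is filtered by the $\mathcal Q_k$. By Fujiki's theorem \cite[Theorem 2]{Fj75}, these two conditions imply that $W$ can be blown down along $f$. The blow-down is projective because $-S$ is relatively ample.
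\end{proof}

\begin{lemma}\label{lem-mmp}
Let $W$ be a smooth compact threefold, and let $E=\sum E_i$ be a polarized simple normal crossing divisor such that $K_W+E\sim D=\sum a_iE_i$ with all $a_i>0$. Then there is a bimeromorphic map $W\dashrightarrow W'$ to a normal compact threefold which is an open embedding on $W\setminus E$ and extracts no divisors, such that the push-forward $D'$ of $D$ is $\mathbb Q$-Cartier and has non-negative degree on every curve.
\end{lemma}
\begin{proof}
We run a $(K_W+E)$-minimal model program, maintaining the following properties: $(W,E)$ is dlt, each $E_i$ is $\mathbb Q$-Cartier, and $E$ is polarized. By adjunction, $D|_{E_i}\sim_{\mathbb Q}K_{E_i}+\Delta_i$, where $(E_i,\Delta_i)$ is a projective dlt surface.

Suppose that $D$ is negative on some curve, which necessarily lies in $E$. Let $N_1$ be the space of real $1$-cycles on $E$ modulo numerical equivalence with respect to line bundles defined near $E$. Let $\mathcal C\subset N_1$ be the sum of the images of the cones $\overline{\mathrm{NE}}(E_i)$. Since $E$ is polarized, $\mathcal C$ is closed and contains no line, and no non-zero element of $\overline{\mathrm{NE}}(E_i)$ maps to zero. By the cone theorem for the $(E_i,\Delta_i)$, the cone $\mathcal C$ is locally rational polyhedral in the half-space $D<0$. So there are a $D$-negative extremal ray $R$ spanned by a curve, and a line bundle $L$ near $E$, such that $L$ vanishes on $R$, is positive on $\mathcal C\setminus R$, and $L-D$ is positive on $\mathcal C\setminus\{0\}$. By Kleiman's criterion and the base point free theorem, each $L|_{E_i}$ is semiample.

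Choose a component $S$ of $E$ with $S\cdot R<0$. It contains all curves of $E$ with class in $R$. Lemma \ref{lem-contract}, applied with $\Delta=(1-\varepsilon)(E-S)$, gives a projective modification $p\colon W\to Z$ contracting exactly these curves. By the relative base point free theorem \cite[\S4]{Na87}, a $\mathbb Q$-line bundle near $E$ which vanishes on $R$ descends to a neighborhood of $p(E)$. This applies to $L$, whose descent is ample on $p(E)$, and to $E_i-c_iS$ for suitable $c_i\in\mathbb Q$. If $p$ is divisorial, we replace $W$ by $Z$. If $p$ is small, we replace $W$ by the flip, which exists by \cite[Theorem 1.14]{Fu22} applied to the klt pair $(W,(1-\varepsilon)E)$. In both cases the three properties persist, and $W\setminus E$ is untouched.

Only finitely many steps are divisorial. All flipping curves lie in $E$, so the flips terminate by Shokurov's special termination, see \cite{Fu07}. We recall the argument, which involves only the projective strata of $E$. Discrepancies do not decrease, and they strictly increase for divisors centered in the flipping or flipped locus. So eventually these loci contain no stratum of $E$. When the flipping locus meets a one-dimensional stratum, a coefficient of the different on that stratum drops. These coefficients have the form $1$ or $1-1/m$, so this also happens finitely often. After that, consider
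\[
\sum_{m\geq1}\#\{\text{divisors over $(E_i,\Delta_i)$ of log discrepancy $<1/m$, not centered in $\lfloor\Delta_i\rfloor$}\}.
\]
This number is finite and does not increase. It drops whenever a flipped curve lies on the transform of $E_i$. Once it is constant, the Picard number of $E_i$ does not increase, and drops whenever a flipping curve lies on $E_i$. Hence the program stops.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-reg}]
Let a finite group $G\subset\Gamma$ act on a smooth model $Y$. Let $B\subset Y$ be the union of the zero set of $\Omega$ and the set of points with non-trivial stabilizer, and put $U=Y\setminus B$. A non-trivial element of $G$ cannot fix pointwise a divisor on which $\Omega$ does not vanish. So the divisors with $a(v)=1$ are exactly the prime divisors of $Y$ meeting $U$.

There is a model $M'$ none of whose prime divisors has center in $B$. If a Calabi--Yau model exists, it has this property. Otherwise, apply Lemma \ref{lem-move} to the components of $\operatorname{div}\Omega$ on $M$, and let $M'$ be the translate of the model $M$ by the resulting element $g$.

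Choose a smooth model $Y_1$ which dominates $Y$ and is projective over $M'$, and on which the preimage of $B$ is a divisor. The image of this divisor in $M'$ has dimension at most $1$, so the divisor is polarized. Take $\mathcal J$ from Lemma \ref{lem-polarize}, and let $Y_2$ be the normalized blow-up of $\prod_{h\in G}h^*\mathcal J$. Then $G$ acts on $Y_2$, and $Y_2\setminus U$ is polarized. Let $W\to Y_2/G$ be a projective resolution which is an isomorphism over $U/G$, such that $E=W\setminus(U/G)$ is a simple normal crossing divisor. Then $E$ is polarized.

The form $\Omega$ descends to a nowhere vanishing form on $U/G$. It is square integrable, so it extends holomorphically to $W$. Thus Lemma \ref{lem-mmp} applies and gives $W'$ and $D'$. Choose a smooth model $Y_3$ which dominates $Y$, is projective over $M'$, and maps holomorphically to $W'$. The pull-back of $D'$ to $Y_3$ is effective and non-negative on curves. It is supported over $B$, so it is exceptional over $M'$. By the negativity lemma \cite[Lemma 3.39]{KM98} it is zero. Hence all components of $E$ have been contracted, and $W'\setminus(U/G)$ has dimension at most $1$.

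Let $Y_3\to V\to W'$ be the Stein factorization. Since $V$ is normal and finite over $W'$, the action of $G$ on $V$ is biholomorphic. The variety $V$ contains $U$, and $\dim(V\setminus U)\leq1$. So $V$ is a Calabi--Yau model.
\end{proof}

\section{Finite groups acting on Calabi--Yau models}
Let $V$ be a Calabi--Yau model, and let $j\colon V_{\mathrm{reg}}\to V$ be the inclusion of its smooth locus. Following \cite{GM83}, put $\mathcal K=\tau_{\leq2}Rj_*\mathbb Z$ and $\IH^i(V)=\mathrm H^i(V,\mathcal K)$.

\begin{lemma}\label{lem-ih}
Up to isomorphism, the groups $\IH^i(V)$ do not depend on $V$.
\end{lemma}
\begin{proof}
The singularities are isolated, so $\IH^i(V)$ is $\mathrm H^i(V_{\mathrm{reg}})$ for $i\leq2$, is $\mathrm H_{6-i}(V_{\mathrm{reg}})$ for $i\geq4$, and is the image of $\mathrm H_3(V_{\mathrm{reg}})\simeq\mathrm H^3_c(V_{\mathrm{reg}})\to\mathrm H^3(V_{\mathrm{reg}})$ for $i=3$. Remove from $V_{\mathrm{reg}}$ a closed analytic subset of dimension at most $1$. This does not change homology or cohomology in degrees at most $2$, and the inclusion is surjective on $\mathrm H_3$ and injective on $\mathrm H^3$. So the groups above do not change. Finally, any two Calabi--Yau models have the same prime divisors, so they are isomorphic outside subsets of dimension at most $1$.
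\end{proof}

Let a finite group $G\subset\Gamma$ act on $V$. The stabilizer of a point acts faithfully on the Zariski tangent space, so it embeds into $\mathrm{GL}_4(\mathbb C)$. Choose an invariant triangulation of $V$ in which the singular points are vertices, and the stabilizer of each simplex fixes it pointwise. Filtering by skeleta, we see that the complex of $G$-modules $C=R\Gamma(V,\mathcal K)$ has the following property:
\begin{itemize}
\item[$(*)$] it is a successive extension of seven complexes, each of which is a finite direct sum of complexes induced from stabilizers of points.
\end{itemize}
The same holds for compactly supported cohomology of the complement of an invariant subcomplex.

In the next two lemmas we assume that $G$ acts trivially on $\IH^*(V)$. The first one adapts an argument of Browder \cite{Br83}.

\begin{lemma}\label{lem-rank}
If $G\simeq(\mathbb Z/p)^r$, then $r\leq34$.
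\end{lemma}
\begin{proof}
Stabilizers have order at most $p^4$. By $(*)$, the Tate cohomology $\widehat{\mathrm H}^*(G,C)$ is killed by $p^{28}$. In the spectral sequence $\widehat{\mathrm H}^i(G,\IH^j(V))\Rightarrow\widehat{\mathrm H}^{i+j}(G,C)$ we have $E_2^{0,0}=\mathbb Z/p^r$. No differential leaves this term. The incoming ones start from subquotients of $\mathrm H_j(G,\IH^j(V))$, $1\leq j\leq6$, which are killed by $p$. Thus $r-6\leq28$.
\end{proof}

The second one compares eigenvalues in a spectral sequence, as in \cite{CPS22}. We combine this with the shifted cyclic subgroups of \cite{Ca83}.

\begin{lemma}\label{lem-coprime}
Let $G=P\rtimes\langle g\rangle$, where $P$ is a $p$-group, $p\geq5$, and $g$ has order prime to $p$. Suppose that $g$ centralizes $\Phi=\Phi(P)$ and acts irreducibly on $\overline P=P/\Phi\simeq(\mathbb Z/p)^s$. Then the order $q$ of $g$ on $\overline P$ is at most $7^{s+1}$.
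\end{lemma}
\begin{proof}
Assume that $q>7^{s+1}$. Identify $\overline P$ with $\mathbb F_{p^s}$ so that $g$ acts as multiplication by an element $\lambda$ of order $q$. Put $k=\overline{\mathbb F}_p$, and let $J\subset k\overline P$ be the augmentation ideal. Choose an eigenvector $\xi\in\overline P\otimes k=J/J^2$ of $g$ with eigenvalue $\lambda$, and lift it to an eigenvector $x\in J$. It generates a subalgebra $\Lambda\simeq k[x]/(x^p)$. For a complex $N$ of $k\overline P$-modules, put $h^*(N)=\mathrm{Ext}^*_\Lambda(k,N)$. This is a module over $k[\tau]$, where $\tau$ generates $\mathrm{Ext}^2_\Lambda(k,k)$. We make two observations.

First, the Galois conjugates of $\xi$ span $\overline P\otimes k$. So $\xi\notin H\otimes k$ for any proper subgroup $H\subset\overline P$, and $k\overline P$ is free over its subalgebra $\Lambda\otimes kH$. Therefore a complex $N$ induced from $H$ is, over $\Lambda$, the tensor product of $\Lambda$ with a complex of vector spaces. Hence $\tau$ kills $h^*(N)$, and $h^i(N)=0$ for $i\gg0$ if $N$ is bounded.

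Second, put $\nu=\lambda^{-1}$ and $\mu=\nu^p$. The periodic resolution of $k$ shows that $g$ acts on the lines $h^{2i}(k)$ and $h^{2i+1}(k)$ by $\mu^i$ and $\nu\mu^i$, respectively. Moreover,
\begin{equation}\label{eq-weights}
\mu^j\neq1\ \text{ for } 1\leq j\leq7,\qquad \mu^j\neq\nu\ \text{ for } 2\leq j\leq7.
\end{equation}
Indeed, $\mu$ has order $q$. If $\mu^j=\nu$, then $pj\equiv1 \pmod q$. Since $p^s\equiv1\pmod q$, this gives $q\mid j^s-1$, contrary to our assumption.

\emph{Step 1: $P$ has a fixed point.} Let $N=R\Gamma(\Phi,C\otimes^Lk)$ be the complex of derived $\Phi$-invariants. Its cohomology vanishes in negative degrees, and $\mathrm H^0(N)=k$. The element $g$ centralizes $\Phi$, acts trivially on $\IH^*(V)$ and has order prime to $p$. So it acts trivially on $\mathrm H^*(N)$, and so does $\overline P=[\overline P,g]$. We get a $g$-equivariant spectral sequence
\begin{equation}\label{eq-ss}
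E_2^{i,j}=h^i(k)\otimes\mathrm H^j(N)\Longrightarrow h^{i+j}(N).
\end{equation}
By \eqref{eq-weights}, the eigenvalue $\mu^7$ of $g$ on $E_2^{14,0}$ does not occur for $i\leq12$. Hence $\tau^7\cdot1\neq0$ in $h^{14}(N)$.

If $P$ had no fixed point, then every stabilizer in $P$ would have proper image in $\overline P$. By $(*)$, the complex $N$ would be a successive extension of seven sums of complexes induced from proper subgroups of $\overline P$. Then $\tau^7$ would kill $h^*(N)$, a contradiction.

Thus $P$ embeds into $\mathrm{GL}_4(\mathbb C)$, and it is abelian because $p\geq5$. Since $P=C_P(g)\times[P,g]$ and $[P,g]=P$, we have $\Phi=1$. In particular, $N=C\otimes^Lk$ has cohomology only in degrees $0,\ldots,6$.

\emph{Step 2: some component of the fixed locus $V^P$ has a short orbit.} Take $l\gg0$. Differentials into $E^{2l,0}$ in \eqref{eq-ss} start from columns $2l-7,\ldots,2l-2$, so $h^{2l}(N)\neq0$ by \eqref{eq-weights}. The spectral sequence has seven rows, so $g$ has at most seven distinct eigenvalues on $h^{2l}(N)$. On the other hand, the first observation applied to $V\setminus V^P$ gives
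\[
h^{2l}(N)\simeq\bigoplus_Zh^{2l}\big(R\Gamma(Z,\mathcal K)\otimes^Lk\big),
\]
where $Z$ runs over the connected components of $V^P$. Choose $Z$ whose summand is non-zero, and let $b$ be the length of its $g$-orbit. Then $g$ has at least $b$ distinct eigenvalues, so $b\leq7$.

\emph{Step 3: conclusion.} We attach to $Z$ a faithful representation of $P$ of dimension at most $4$. If $Z$ is a point, take its Zariski tangent space. Otherwise, take $T_yV$ for $y\in Z\cap V_{\mathrm{reg}}$. Up to isomorphism this does not depend on $y$. Indeed, it is locally constant on $Z\cap V_{\mathrm{reg}}$. Near a singular point $z\in Z$, the variety $V$ is given in $T_zV$ by one equation, semi-invariant with some character $\chi$, and $T_zV\simeq T_yV\oplus\chi$ for all nearby $y$.

The element $g^b$ permutes the characters occurring in this representation. So $g^{bb'}$ fixes a non-trivial character of $P$ for some $1\leq b'\leq4$. This forces $\lambda^{bb'}=1$. Hence $q\leq28$, a contradiction.
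\end{proof}

\begin{proposition}\label{prop-cy}
If $M$ has a Calabi--Yau model $V$, then $\Gamma$ is nilpotently Jordan. If moreover $e(V)\neq0$, then $\Gamma$ is Jordan. The bounds depend only on the groups $\IH^*(V)$.
\end{proposition}
\begin{proof}
Let $G\subset\Gamma$ be finite. By Theorem \ref{thm-reg} and Lemma \ref{lem-ih}, we may assume that $G$ acts on $V$. By Minkowski's theorem, after passing to a subgroup of bounded index, $G$ acts trivially on $\IH^*(V)$. By Lemma \ref{lem-rank} and Theorem \ref{thm-cps}(1), its rank is at most an absolute constant $r$.

Let $P\rtimes\langle g\rangle\subset G$, where $P$ is a special $p$-group and $g$ has order prime to $p$. We bound the order of $g$ on $P$, which equals its order on $P/\Phi(P)$. For $p\leq3$ it is at most $|\mathrm{GL}_r(\mathbb F_p)|$. Let $p\geq5$ and $c=(7^{r+1})!$. Applying Lemma \ref{lem-coprime} to the irreducible summands of $\Phi(P)$, we see that $g_1=g^c$ centralizes $\Phi(P)$. For each $g_1$-irreducible summand $A$ of $P/\Phi(P)$, choose a minimal $g_1$-invariant subgroup $P_1\subset P$ with image $A$. Then $\Phi(P_1)\subset\Phi(P)$, and $P_1/\Phi(P_1)\simeq A$ by Maschke's theorem and minimality. By Lemma \ref{lem-coprime}, $g_1^c$ acts trivially on $A$. So $g^{c^2}$ centralizes $P$. Now Theorem \ref{thm-cps}(2) gives a nilpotent subgroup $G_1\subset G$ of bounded index.

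Assume that $e(V)\neq0$. We use the standard counting argument, cf.\ \cite{Mu19}. Let $P$ be a Sylow $p$-subgroup of $G_1$. We have $e(V)=\sum_\sigma(-1)^{\dim\sigma}\chi(\mathcal K_\sigma)$, where $\sigma$ runs over open simplices and $\mathcal K_\sigma$ is the stalk along $\sigma$. The terms are constant on $P$-orbits, whose lengths are powers of $p$. So some point has a stabilizer in $P$ whose index divides $e(V)$. The product of these stabilizers over all $p$ has index at most $|e(V)|$ in $G_1$. Its factors embed into $\mathrm{GL}_4(\mathbb C)$. They are abelian for $p\geq5$, and Jordan's theorem applies to the two remaining factors.
\end{proof}

\section{Proof of main results}
It remains to treat periodic divisors, and then to pass from threefolds to arbitrary dimension.

\begin{lemma}\label{lem-periodic}
Let $v$ be a periodic divisor over $M$, and let $S$ be a smooth compact surface bimeromorphic to it. Then $\Gamma$ is nilpotently Jordan. If $S$ is not bimeromorphic to the product of $\mathbb P^1$ and an elliptic curve, then $\Gamma$ is Jordan.
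\end{lemma}
\begin{proof}
It suffices to consider finite groups $G\subset\Gamma$ fixing $v$. Let $G$ act on a smooth model on which $v$ is a divisor. The kernel $Z$ of $G\to\Bim(S)$ acts on the normal line at a general point of this divisor by a faithful character $\chi$. This character is invariant under conjugation, so $Z$ is central. Comparing the leading terms of $\Omega$ along $v$, we get $\chi^{a(v)}=1$. So $|Z|\leq a(v)$.

If $S$ is not bimeromorphic to the product of $\mathbb P^1$ and an elliptic curve, then $\Bim(S)$ is Jordan \cite[Theorem 1.7]{PSh21}. Otherwise it is nilpotently Jordan, as is the birational automorphism group of any projective variety \cite{Gu20}. A central extension of a nilpotent group is nilpotent, which proves the first assertion.

Finite abelian subgroups of $\Bim(S)$ are generated by a bounded number $r$ of elements. For projective $S$, see \cite[Remark 6.9]{PSh14}. For non-projective $S$, the group $\Bim(S)$ acts biholomorphically on the minimal model, and one applies \cite{MS63}. If $H\subset G$ has abelian image in $\Bim(S)$, then each of its elements has at most $|Z|$ conjugates in $H$. So the center of $H$ has index at most $a(v)^r$. This proves the second assertion.
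\end{proof}

\begin{proposition}\label{prop-threefold}
Let $F$ be a smooth compact threefold with $\kappa(F)=0$. Then $\Bim(F)$ is nilpotently Jordan. If $F$ is not exceptional, then $\Bim(F)$ is Jordan.
\end{proposition}
\begin{proof}
We use Construction \ref{constr-cover}. The group $\Bim(F)$ acts on $\phi$ by a character. A power of this character is the pluricanonical representation, whose image has bounded finite subgroups \cite[Theorem 1.4]{Lo22}. So every finite subgroup of $\Bim(F)$ has a subgroup of bounded index that embeds into $\Gamma$.

By Theorem \ref{thm-reg} applied to the trivial group, $M$ has a periodic divisor or a Calabi--Yau model. In the first case $\Gamma$ is nilpotently Jordan by Lemma \ref{lem-periodic}, and in the second case by Proposition \ref{prop-cy}.

Suppose that $\Bim(F)$ is not Jordan. Then $F$ is not bimeromorphic to a K\"ahler manifold by \cite{Go21}. Also, $\Gamma$ is not Jordan, so Lemma \ref{lem-periodic} and Proposition \ref{prop-cy} give the remaining conditions of Definition \ref{def-exceptional}.
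\end{proof}

\begin{proof}[Proof of Theorem \ref{main-thm}]
We reduce to the fibers as in \cite{Lo22} and \cite[Lemma 3.2]{PSh21b}. By Theorem \ref{thm-loginov}, we may assume that $\kappa(X)=n-3$. We may also assume that $X$ is smooth, and that its Iitaka fibration is a morphism given by a pluricanonical system. A very general fiber $F$ is a smooth connected threefold with $\kappa(F)=0$, see \cite[Theorem 6.11]{Ue75}. By \cite[Theorem 1.4]{Lo22}, the image of $\Bim(X)$ in the automorphism group of the base has bounded finite subgroups. So it is enough to prove both assertions for the kernel $\Gamma_0$ of this action.

Suppose that $\Gamma_0$ is not nilpotently Jordan. Choose finite subgroups $G_i\subset\Gamma_0$, $i\geq1$, such that $G_i$ has no nilpotent subgroup of index at most $i$. These groups have countably many elements in total, so all of them act faithfully by bimeromorphic maps on a very general fiber $F$. This contradicts Proposition \ref{prop-threefold}, and proves (1).

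In the same way, if $\Gamma_0$ is not Jordan, then $\Bim(F)$ is not Jordan for a very general fiber $F$. By Proposition \ref{prop-threefold}, this fiber is exceptional. This proves (2).
\end{proof}

Corollary \ref{cor-threefold} is the case $n=3$ of the theorem.

\begin{proof}[Proof of Corollary \ref{cor-euler}]
Let $F$ be a smooth threefold whose canonical bundle has finite order $m$ and whose Euler characteristic is non-zero. Its canonical cover $M\to F$ is \'etale of degree $m$. So $M$ is its own Calabi--Yau model, and $e(M)=m\chi_{\mathrm{top}}(F)\neq0$. Thus $F$ is not exceptional. Being exceptional is a bimeromorphic property, so Theorem \ref{main-thm}(2) applies.
\end{proof}

\begin{thebibliography}{PSh21b}
\bibitem[BM97]{BM97} E. Bierstone, P. Milman. \emph{Canonical desingularization in characteristic zero by blowing up the maximum strata of a local invariant}. Invent. Math. 128, 1997.
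\bibitem[Br83]{Br83} W. Browder. \emph{Cohomology and group actions}. Invent. Math. 71, 1983.
\bibitem[Ca83]{Ca83} J. Carlson. \emph{The varieties and the cohomology ring of a module}. J. Algebra 85, 1983.
\bibitem[CPS22]{CPS22} B. Csik\'os, L. Pyber, E. Szab\'o. \emph{Finite subgroups of the homeomorphism group of a compact topological manifold are almost nilpotent}. arXiv:2204.13375.
\bibitem[DH23]{DH23} O. Das, C. Hacon. \emph{On the minimal model program for K\"ahler 3-folds}. arXiv:2306.11708.
\bibitem[Fr91]{Fr91} R. Friedman. \emph{On threefolds with trivial canonical bundle}. Proc. Sympos. Pure Math. 53, 1991.
\bibitem[Fj75]{Fj75} A. Fujiki. \emph{On the blowing down of analytic spaces}. Publ. Res. Inst. Math. Sci. 10, 1975.
\bibitem[Fu07]{Fu07} O. Fujino. \emph{Special termination and reduction to pl flips}. In Flips for 3-folds and 4-folds, Oxford Univ. Press, 2007.
\bibitem[Fu22]{Fu22} O. Fujino. \emph{Minimal model program for projective morphisms between complex analytic spaces}. arXiv:2201.11315.
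\bibitem[Go21]{Go21} A. Golota. \emph{Jordan property for groups of bimeromorphic automorphisms of compact K\"ahler threefolds}. arXiv:2112.02673.
\bibitem[GM83]{GM83} M. Goresky, R. MacPherson. \emph{Intersection homology II}. Invent. Math. 72, 1983.
\bibitem[Gu20]{Gu20} A. Guld. \emph{Finite subgroups of the birational automorphism group are `almost' nilpotent of class at most two}. Preprint, 2020.
\bibitem[Hi75]{Hi75} H. Hironaka. \emph{Flattening theorem in complex-analytic geometry}. Amer. J. Math. 97, 1975.
\bibitem[KM98]{KM98} J. Koll\'ar, S. Mori. \emph{Birational geometry of algebraic varieties}. Cambridge Univ. Press, 1998.
\bibitem[Lo22]{Lo22} K. Loginov. \emph{Jordan property for groups of bimeromorphic self-maps of complex manifolds with large Kodaira dimension}. arXiv:2209.12032.
\bibitem[MS63]{MS63} L. Mann, J. Su. \emph{Actions of elementary $p$-groups on manifolds}. Trans. Amer. Math. Soc. 106, 1963.
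\bibitem[Mu19]{Mu19} I. Mundet i Riera. \emph{Finite group actions on homology spheres and manifolds with nonzero Euler characteristic}. J. Topol. 12, 2019.
\bibitem[Na87]{Na87} N. Nakayama. \emph{The lower semi-continuity of the plurigenera of complex varieties}. Adv. Stud. Pure Math. 10, 1987.
\bibitem[PSh14]{PSh14} Yu. Prokhorov, C. Shramov. \emph{Jordan property for groups of birational selfmaps}. Compos. Math. 150, 2014.
\bibitem[PSh21]{PSh21} Yu. Prokhorov, C. Shramov. \emph{Automorphism groups of compact complex surfaces}. Int. Math. Res. Notices 2021, no. 14.
\bibitem[PSh21b]{PSh21b} Yu. Prokhorov, C. Shramov. \emph{Finite groups of bimeromorphic selfmaps of non-uniruled K\"ahler threefolds}. arXiv:2110.05825.
\bibitem[Ue75]{Ue75} K. Ueno. \emph{Classification theory of algebraic varieties and compact complex spaces}. Lecture Notes in Math. 439, Springer, 1975.
\end{thebibliography}
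\end{document}
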